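\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\supp}{supp}

\title{The $\Sigma$-invariants of wreath products in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the homological and homotopical $\Sigma$-invariants of restricted permutational wreath products in every dimension, for every character and every non-trivial basis group. The homological formula extends to graph-wreath products. On the way we characterize the graph-wreath products of type $FP_n$, and we prove a direct product formula for the $\Sigma$-invariants with integer coefficients, which involves $p$-adic valuations.
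\end{abstract}

\maketitle

\section{Introduction}

This paper computes the $\Sigma$-invariants of wreath products. For a finitely generated group $\Gamma$, let $S(\Gamma)$ be the sphere of non-zero homomorphisms $\chi:\Gamma\to\R$ up to positive scaling. The subsets $\Sigma^n(\Gamma)$ and $\Sigma^n(\Gamma;\Z)$ of $S(\Gamma)$ decide which subgroups containing $[\Gamma,\Gamma]$ are of type $F_n$ and $FP_n$, respectively \cite{BNS,BR,Renz}. They are known in all dimensions for few families, among them right-angled Artin groups \cite{MMV} and Thompson's group $F$ \cite{BGK}.

Given a group $H\neq1$ and a non-empty $G$-set $X$, put $M=\bigoplus_{x\in X}H_x$, where each $H_x$ is a copy of $H$, and $\Gamma=H\wr_XG=M\rtimes G$. We write $G_\sigma$ for the pointwise stabilizer of a finite set $\sigma\subseteq X$, so that $G_\emptyset=G$. A character $\chi$ of $\Gamma$ determines the $G$-invariant set
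\[T=\{x\in X \mid \chi(H_x)\neq0\}.\]

Bartholdi, Cornulier and Kochloukova \cite{BCK} described the characters with $T=\emptyset$ in $\Sigma^n(\Gamma;\Z)$, assuming that $H$ has infinite abelianization. Mendon\c{c}a \cite{Men} computed $\Sigma^1(\Gamma)$. He also computed $\Sigma^2(\Gamma)$, except that for $T=\emptyset$ one of his conditions is shown to be necessary only under the same assumption on $H$. Later, Kochloukova and Mendon\c{c}a \cite[Corollary 1.6]{KoMe} proved that $|T|\geq n+1$ implies $[\chi]\in\Sigma^n(\Gamma;\Z)$.

We treat all $n$, all $\chi$ and all $H$. Every direct product $H\times G$ is a wreath product, and the natural product formula for $\Sigma^n(-;\Z)$ is false \cite{Schutz}, although it holds over fields \cite{BG}. A complete answer must overcome this, and we do so by putting a valuation on the coefficients.

By a \emph{valued field} we mean a field $K$ that is complete for a valuation $w:K\to\R\cup\{\infty\}$ with $w(K^\times)$ cyclic, possibly trivial. For a group $V$ and a homomorphism $\chi:V\to\R$, let $N_K(V,\chi)$ be the ring of series $\sum_{g\in V}a_gg$ with $a_g\in K$ such that, for each $c\in\R$, only finitely many $g$ satisfy $w(a_g)+\chi(g)\leq c$. Define the \emph{depth}
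\[d_K(V,\chi)=\inf\{k\mid H_k(V;N_K(V,\chi))\neq0\}\in\{0,1,\dots,\infty\}.\]
It vanishes exactly when $\chi=0$. If $w$ is trivial, $\chi\neq0$ and $V$ is of type $FP_m$, then $d_K(V,\chi)>m$ means that $[\chi]\in\Sigma^m(V;K)$. Let $\KK$ consist of $\Q$ and the fields $\mathbb F_p$, with the trivial valuation, together with the fields $\Q_p$, with the valuations $\lambda v_p$ for all real $\lambda>0$. A restriction of $\chi$ will often be denoted by $\chi$ again.

\begin{thm}\label{A}
Let $\Gamma=H\wr_XG$ be of type $FP_n$ and let $\chi$ be a non-zero character. Then $[\chi]\notin\Sigma^n(\Gamma;\Z)$ if and only if there are $K\in\KK$ and a finite set $\sigma$ with $T\subseteq\sigma\subseteq X$ such that
\[|\sigma\smallsetminus T|+\sum_{x\in T}d_K(H_x,\chi)+d_K(G_\sigma,\chi)\leq n.\]
If $\Gamma$ is of type $FP_n$ over a field $k$, the same condition with $K=k$, trivially valued, describes the complement of $\Sigma^n(\Gamma;k)$.
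\end{thm}

For $T=\emptyset$ the criterion says that $[\chi]\in\Sigma^n(\Gamma;\Z)$ if and only if, whenever $|\sigma|\leq n$, the restriction $\chi|_{G_\sigma}$ is non-zero and its class lies in $\Sigma^{n-|\sigma|}(G_\sigma;\Z)$. So the assumption on $H$ in \cite{BCK} and \cite{Men} is unnecessary. The homotopical invariants differ from the homological ones in only two situations.

\begin{thm}\label{B}
Let $\Gamma=H\wr_XG$ be of type $F_n$, with $n\geq2$. Then $[\chi]\in\Sigma^n(\Gamma)$ if and only if $[\chi]\in\Sigma^n(\Gamma;\Z)$ and the following conditions hold:
\begin{enumerate}
\item if $T=\emptyset$, then $[\chi|_G]\in\Sigma^2(G)$;
\item if $T=\{x\}$ and $\chi|_G=0$, then $[\chi|_{H_x}]\in\Sigma^2(H_x)$.
\end{enumerate}
\end{thm}

We obtain Theorem \ref{A} from a formula for the \emph{graph-wreath products} of Kropholler and Martino \cite{KrMa}. Here $X$ is the vertex set of a simplicial $G$-graph, $M$ is the graph product of the groups $H_x$, and $\Gamma=M\rtimes G$. We allow the non-trivial group $H_x$ to depend on the orbit of $x$. Cliques are finite and may be empty. The formula is Theorem \ref{graph}. For $G=1$ it gives the homological invariants of graph products of arbitrary groups of type $FP_n$. Earlier results in this direction concern dimension one \cite{Mei95}, cyclic vertex groups \cite{MMV,Esc} and density \cite{AEM}. We do not determine the homotopical invariants of general graph-wreath products.

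Two ingredients of the proof have independent interest.

\begin{thm}\label{C}
A graph-wreath product is of type $FP_n$ over a non-zero commutative ring $R$ if and only if every $H_x$ is of type $FP_n$ over $R$ and, for $0\leq i\leq n$, the group $G$ has finitely many orbits of cliques with $i$ vertices, with stabilizers of type $FP_{n-i}$ over $R$.
\end{thm}

For wreath products and $R=\Z$ this was proved in \cite{BCK} when $H$ has infinite abelianization, and by Fournier-Facio, Kropholler, Lyman and Zaremsky \cite{FKLZ} when $H$ is infinite. Theorem \ref{C} includes finite $H$. It also provides the homological criterion for graph-wreath products conjectured in \cite{KrMa,FKLZ}.

\begin{thm}\label{D}
Let $V$ be of type $FP_n$ and let $\chi$ be a non-zero character of $V$.
\begin{enumerate}
\item $[\chi]\in\Sigma^n(V;\Z)$ if and only if $d_K(V,\chi)>n$ for all $K\in\KK$.
\item If $V=V_1\times V_2$, then $[\chi]\in\Sigma^n(V;\Z)$ if and only if $d_K(V_1,\chi)+d_K(V_2,\chi)>n$ for all $K\in\KK$.
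\end{enumerate}
\end{thm}

The valuations in $\KK$ already appear in the work of Bieri and Groves on modules over abelian groups \cite{BGr}, and in Suciu's upper bounds for the $\Sigma$-invariants \cite{Suciu}. Section \ref{example} shows that the $p$-adic ones cannot be omitted.

\section{Background on the $\Sigma$-invariants}

Let $R$ be a non-zero commutative ring. Characters may be zero, except when we write $[\chi]$. Put $V_\chi=\{g\in V\mid\chi(g)\geq0\}$. We say that $(V,\chi)$ is \emph{of type $FP_n$ over $R$} if the trivial left module $R$ is of type $FP_n$ over $RV_\chi$. For $\chi=0$ this is the usual property of $V$. For $\chi\neq0$ it is the definition of $[\chi]\in\Sigma^n(V;R)$.

Giving $R$ the trivial valuation, we define $N_R(V,\chi)$ and $d_R(V,\chi)$ as in the introduction. Then $N_R(V,\chi)$ is the usual Novikov ring, and the following criterion, which goes back to Sikorav, applies.

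\begin{theorem}[{\cite[Theorem 5.3]{Fisher}}]\label{nov}
If $V$ is of type $FP_n$ over $R$ and $\chi\neq0$, then $[\chi]\in\Sigma^n(V;R)$ if and only if $d_R(V,\chi)>n$.
\end{theorem}

We need only the following facts about the homotopical invariants.

\begin{theorem}\label{known}
Let $V$ be finitely presented and let $\chi\neq0$.
\begin{enumerate}
\item \cite{BR,Renz} $\Sigma^1(U)=\Sigma^1(U;\Z)$ for all finitely generated $U$. If $V$ is of type $F_n$, $n\geq2$, then $\Sigma^n(V)=\Sigma^2(V)\cap\Sigma^n(V;\Z)$.
\item \cite{Mei97} If $U\leq V$ has finite index, then $[\chi]\in\Sigma^2(V)$ if and only if $[\chi|_U]\in\Sigma^2(U)$. If $\chi$ factors through a retraction $V\to U$, then $[\chi]\in\Sigma^2(V)$ implies $[\chi|_U]\in\Sigma^2(U)$.
\item \cite{Gehrke} If $V=V_1\times V_2$, then $[\chi]\in\Sigma^2(V)$ provided that one of the restrictions $\chi|_{V_i}$ lies in $\Sigma^2$, or that one lies in $\Sigma^1$ and the other is non-zero.
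\item \cite{Men} If $V=H\wr_XG$, then $[\chi]\in\Sigma^2(V)$ when $|T|\geq3$. The same holds when $T=\emptyset$, $[\chi|_G]\in\Sigma^2(G)$, $[\chi|_{G_x}]\in\Sigma^1(G_x)$ and $\chi(G_x\cap G_y)\neq0$ for all $x,y\in X$.
\end{enumerate}
\end{theorem}

In what follows $S,S',\dots$ denote finite symmetric subsets of a group that contain $1$. For $\Omega\subseteq V$, let $C^S(\Omega)$ be the augmented chain complex over $R$ spanned by the tuples $(g_0,\dots,g_k)$ of elements of $\Omega$ with $g_i^{-1}g_j\in S$ for all $i,j$. The empty tuple has degree $-1$. The next lemma is a form of Brown's criterion \cite{Brown}; compare \cite{BHQ}.

\begin{lemma}\label{rips}
The pair $(V,\chi)$ is of type $FP_n$ over $R$ if and only if for every $S$ there is $S'\supseteq S$ such that $H_k(C^S(V_\chi))\to H_k(C^{S'}(V_\chi))$ is zero for all $k\leq n-1$.
\end{lemma}

\begin{proof}
Write $C^S=C^S(V_\chi)$. Each non-empty tuple is uniquely a $V_\chi$-translate of a tuple whose first entry of least $\chi$-value is $1$. So $C=\bigcup_SC^S$ is a free $RV_\chi$-resolution of $R$, and each $C^S_k$ is finitely generated. For any other free resolution $P$, choose mutually inverse homotopy equivalences $\varphi:C\to P$ and $\psi:P\to C$.

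Suppose that $P$ is finitely generated in degrees $\leq n$. Given $S$, choose $S'$ so that $C^{S'}$ contains $\psi(P_{\leq n})$ and the image of $C^S_{\leq n-1}$ under a homotopy $\psi\varphi\simeq\mathrm{id}$. Then every cycle of $C^S$ of degree $\leq n-1$ bounds in $C^{S'}$.

Conversely, by induction on $n$ we may take $P$ finitely generated in degrees $\leq n-1$. Choose $S$ with $\psi(P_{n-1})\subseteq C^S$, a corresponding $S'$, and a homotopy $s$ with $\mathrm{id}-\varphi\psi=\partial s+s\partial$. For a cycle $z\in P_{n-1}$ we have $\psi z=\partial c$ with $c\in C^{S'}_n$, so $z=\partial(\varphi c+sz)$. Thus the module of $(n-1)$-cycles is the image of the finitely generated module $\varphi(C_n^{S'})+s(P_{n-1})$.
\end{proof}

In particular $\Sigma^1(V;R)$ does not depend on $R$.

Now let $K$ be a valued field or a trivially valued ring. The ring $N_K(V,\chi)$ is complete for
\[\nu\Big(\sum a_gg\Big)=\min_g\,(w(a_g)+\chi(g)).\]
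It contains $KV$ as a dense subring, and $1-y$ is a unit whenever $\nu(y)>0$. For a non-negative complex $B$ of $KV$-modules, let $d_K(V,\chi;B)$ be the least degree in which $N_K(V,\chi)\Lo_{KV}B$ has non-zero homology, or $\infty$ if there is none.

We say that $B$ is \emph{of type $FP_m$} if it is quasi-isomorphic to a non-negative complex of projectives that are finitely generated in degrees $\leq m$. This holds if $B_j$ is of type $FP_{m-j}$ for all $j\leq m$, as one sees by assembling resolutions of the $B_j$; see \cite[\S1]{Brown}.

\begin{lemma}\label{base}
Let $C$ be a non-negative complex of projective modules over a ring $A$, with $H_k(C)=0$ for $k<a$. Then $C$ is the direct sum of a contractible complex and a complex concentrated in degrees $\geq a$. Hence $H_a(C)$ is finitely generated if $C_a$ is. Moreover, for any right $A$-module $W$ we have $H_k(W\otimes_AC)=0$ for $k<a$ and $H_a(W\otimes_AC)=W\otimes_AH_a(C)$.
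\end{lemma}

\begin{proof}
If $H_0(C)=0$, then $C_1\to C_0$ splits, which gives a contractible summand containing $C_0$. Repeat this, and use the right exactness of the tensor product.
\end{proof}

\begin{lemma}\label{sub}
Let $U\leq V$ and let $B$ be a non-negative complex of $KU$-modules. The least degree in which $N_K(V,\chi)\Lo_{KU}B$ has non-zero homology is $d_K(U,\chi;B)$. If $U$ has finite index and $B$ is a complex of $KV$-modules, then $d_K(V,\chi;B)=d_K(U,\chi;B)$.
\end{lemma}

\begin{proof}
The right $N_K(U,\chi)$-module $N_K(V,\chi)$ has $N_K(U,\chi)$ as a direct summand, so Lemma \ref{base} gives the first assertion. If the index is finite, then $N_K(V,\chi)=N_K(U,\chi)\otimes_{KU}KV$, which gives the second.
\end{proof}

\section{Characters with $\chi|_M=0$}

We now prove that the conditions on the stabilizers are necessary. As in \cite{FKLZ}, we use maps that are only coarsely Lipschitz. The alternating sum in the proof is modelled on Davis's computation of the homology of a space with a reflection group action \cite{Davis}.

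\begin{prop}\label{lamps}
Let $\Gamma=M\rtimes G$ be any semidirect product and let $X$ be a $G$-set. Let $\rho:M\to\bigoplus_{x\in X}H_x$ be an equivariant homomorphism, where $G$ permutes the summands according to its action on $X$. Write $\supp(m)$ for the support of $\rho(m)$. Suppose that there are elements $h_x\in M$ with $\supp(h_x)=\{x\}$ and $gh_xg^{-1}=h_{gx}$ for $g\in G$. Call a finite set $\sigma\subseteq X$ a clique if the $h_x$, $x\in\sigma$, commute.

Suppose that $\chi(M)=0$ and that $(\Gamma,\chi)$ is of type $FP_n$ over $R$. Then, for $0\leq i\leq n$:
\begin{enumerate}
\item $G$ has finitely many orbits of cliques with $i$ elements;
\item for each such clique $\sigma$, the pair $(G_\sigma,\chi)$ is of type $FP_{n-i}$ over $R$, and $\chi(G_\sigma)\neq0$ if $\chi\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the pairs $a=(S,Y)$ with $S\subseteq G$ as above and $Y\subseteq X$ finite, ordered by inclusion. A tuple $(g_0,\dots,g_k)$ of $C^S(G_\chi)$ is \emph{$a$-near} $x\in X$ if $x\in g_jY$ for all $j$. This property passes to faces, and the empty tuple is near every point.

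Let $\sigma$ and $J$ be disjoint sets whose union is a clique. Define $Q_a(\sigma,J)$ as the span of the tuples that are $a$-near all points of $\sigma$, modulo the span of those that are also $a$-near some point of $J$. These complexes form a directed system in $a$. We claim:
\begin{itemize}
\item[$(*_i)$] For each $a$ there is $b\geq a$ such that $H_k(Q_a(\sigma,J))\to H_k(Q_b(\sigma,J))$ is zero for all $\sigma$ with $|\sigma|=i$, all $J$ and all $k\leq n-1-i$.
\end{itemize}

\emph{Step 1: proof of $(*_0)$.} Fix $a=(S,Y)$. Put $h_A=\prod_{x\in A}h_x$ for a clique $A$. For $A\subseteq J$ define
\[\varphi_A:G_\chi\to\Gamma_\chi,\qquad\varphi_A(g)=h_{A\smallsetminus gY}\,g.\]
If $g^{-1}g'=s\in S$, then $\varphi_A(g)^{-1}\varphi_A(g')=us$, where $u$ is a product of commuting elements $h_y^{\pm1}$ with distinct $y\in Y\cup sY$. All such elements $us$ lie in a finite set $S_1\subseteq\Gamma$ that is independent of $A$ and $J$.

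If a tuple is $a$-near $x\in J$, then $\varphi_A$ and $\varphi_{A\cup\{x\}}$ agree on it. Therefore
\[\Phi=\sum_{A\subseteq J}(-1)^{|J\smallsetminus A|}(\varphi_A)_*:Q_a(\emptyset,J)\to C^{S_1}(\Gamma_\chi)\]
is a well-defined chain map. By Lemma \ref{rips}, there is $S_2\supseteq S_1$ such that the inclusion $C^{S_1}(\Gamma_\chi)\to C^{S_2}(\Gamma_\chi)$ is zero on homology in degrees $\leq n-1$. Choose $b=(S',Y')\geq a$ so that $SY\subseteq Y'$ and every element of $S_2$ has the form $us$ with $u\in M$, $\supp(u)\subseteq Y'$ and $s\in S'$.

Define $\Psi:C^{S_2}(\Gamma_\chi)\to Q_b(\emptyset,J)$ by sending $(m_0g_0,\dots,m_kg_k)$ to $(g_0,\dots,g_k)$ if $J\subseteq\supp(m_j)$ for all $j$, and to $0$ otherwise. We check that $\Psi$ commutes with the boundary on this tuple.

This is clear if the sets $J\cap\supp(m_j)$ all coincide; for $k=0$, note that the empty tuple vanishes in $Q_b(\emptyset,J)$ when $J\neq\emptyset$. Otherwise some $x\in J$ lies in some, but not all, of the sets $\supp(m_j)$. For each $l$ there is then a $j$ with $x\in\supp(m_l^{-1}m_j)$. Since
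\[(m_lg_l)^{-1}m_jg_j=(g_l^{-1}m_l^{-1}m_jg_l)(g_l^{-1}g_j)\in S_2,\]
we get $x\in g_lY'$. Thus $(g_0,\dots,g_k)$ and all its faces are $b$-near $x$, and both $\partial\Psi$ and $\Psi\partial$ vanish on the tuple.

Let $t=(g_0,\dots,g_k)$. If $J$ misses every $g_jY$, then only $A=J$ contributes to $\Psi\Phi(t)$, and $\Psi\Phi(t)=t$. If some $x\in J$ lies in some $g_jY$, then $\Psi\Phi(t)=0$. In this case $x\in g_lSY\subseteq g_lY'$ for all $l$, so $t=0$ in $Q_b(\emptyset,J)$ as well. Hence $\Psi\Phi$ is the natural map $Q_a(\emptyset,J)\to Q_b(\emptyset,J)$. As $b$ does not depend on $J$, this proves $(*_0)$.

\emph{Step 2: $(*_i)$ implies $(*_{i+1})$.} If $\sigma\sqcup\{y\}\sqcup J$ is a clique, there are exact sequences, natural in $a$,
\[0\to Q_a(\sigma\cup\{y\},J)\to Q_a(\sigma,J)\to Q_a(\sigma,J\cup\{y\})\to0.\]
Apply $(*_i)$ twice to obtain $a\leq b\leq c$. Let $|\sigma|=i$ and $k\leq n-2-i$. A class in $H_k(Q_a(\sigma\cup\{y\},J))$ dies in $H_k(Q_b(\sigma,J))$. So its image at stage $b$ comes from $H_{k+1}(Q_b(\sigma,J\cup\{y\}))$, and therefore it dies at stage $c$.

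\emph{Step 3: the stabilizers.} For $a=(S,Y)$ we have $Q_a(\sigma,\emptyset)=C^S(\Omega_Y(\sigma)\cap G_\chi)$, where
\[\Omega_Y(\sigma)=\{g\in G\mid\sigma\subseteq gY\}.\]
This set is a finite union of cosets $G_\sigma e$, because there are finitely many maps $\sigma\to Y$.

Let $i\leq n$. By $(*_i)$ in degree $-1$, there is one finite set $Y$ such that $\Omega_Y(\sigma)$ meets $G_\chi$ for every clique $\sigma$ with $i$ elements. This proves (1). Applied to the cliques $g^{-1}\sigma$, it also shows that $\Omega_Y(\sigma)$ meets $gG_\chi$ for every $g\in G$. If $\chi\neq0$, then $\chi$ is therefore unbounded on $\Omega_Y(\sigma)$, and so $\chi(G_\sigma)\neq0$.

Finally, let $S\subseteq G_\sigma$. Apply $(*_i)$ to $a=(S,\sigma)$ to obtain $b=(S',Y')$. Write $\Omega_{Y'}(\sigma)=\bigsqcup_{e\in E}G_\sigma e$ with $1\in E$ and $\chi(e)\leq0$ for all $e\in E$. This is possible because $\chi=0$ or $\chi(G_\sigma)\neq0$. The map $ge\mapsto g$ retracts $\Omega_{Y'}(\sigma)\cap G_\chi$ onto $(G_\sigma)_\chi$. With $S''=ES'E^{-1}\cap G_\sigma$, the inclusion $C^S((G_\sigma)_\chi)\to C^{S''}((G_\sigma)_\chi)$ thus factors through $Q_a(\sigma,\emptyset)\to Q_b(\sigma,\emptyset)$. Lemma \ref{rips} now gives (2).
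\end{proof}

\section{Valuations and direct products}

The following proposition extends the formula of Bieri and Geoghegan \cite{BG} to valued fields.

\begin{prop}\label{kunneth}
Let $K$ be a valued field and let $V=V_1\times\dots\times V_r$. Let $B_i$ be a non-negative complex of $KV_i$-modules, and put $a_i=d_K(V_i,\chi;B_i)$. Then
\[d_K(V,\chi;B_1\otimes_K\dots\otimes_KB_r)\geq a_1+\dots+a_r.\]
Equality holds if, for each $i$, the number $a_i$ is finite and $B_i$ is of type $FP_{a_i}$.
\end{prop}

\begin{proof}
We may assume that the $B_i$ consist of projectives. Put $A=N_K(V,\chi)$, $A_i=N_K(V_i,\chi)$ and $C_i=A_i\otimes_{KV_i}B_i$. Multiplication gives a ring homomorphism $A'=\bigotimes_iA_i\to A$, and the complex to be studied is $A\otimes_{A'}\bigotimes_iC_i$. By Lemma \ref{base} we may replace $C_i$ by a complex concentrated in degrees $\geq a_i$. This proves the inequality. It also identifies the homology in degree $\sum a_i$, when this sum is finite, with
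\[A\otimes_{A'}\bigotimes_iH_{a_i}(C_i).\]

Under the extra hypothesis, $H_{a_i}(C_i)$ is finitely generated and non-zero. So it maps onto $A_i/\mm_i$ for a proper left ideal $\mm_i$. It remains to show that $\sum_iA\mm_i\neq A$.

Since $\mm_i$ contains no unit, $\nu(1+m)\leq0$ for all $m\in\mm_i$. Hence the functional $f_i(c+m)=c$ on $K\oplus\mm_i$ satisfies $w(f_i(y))\geq\nu(y)$. Nested balls in $K$ have a common point, because $K$ is complete and $w(K^\times)$ is discrete. So the non-archimedean Hahn--Banach theorem \cite{Ing} extends $f_i$ to $A_i$ with the same inequality.

In particular $w(f_i(g))\geq\chi(g)$ for $g\in V_i$. The rule $f(g_1,\dots,g_r)=\prod_if_i(g_i)$ therefore extends to a continuous functional on $A$. By continuity, $f(y_1\cdots y_r)=\prod_if_i(y_i)$ for $y_i\in A_i$. Thus $f$ vanishes on $V\mm_i$, and by continuity on $A\mm_i$, while $f(1)=1$.
\end{proof}

The geometric step of the next proof adapts an argument of Bieri and Strebel \cite{BS}.

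\begin{proof}[Proof of Theorem \ref{D}]
Part (2) follows from part (1) and Proposition \ref{kunneth}. For part (1), write $N=N_\Z(V,\chi)$ and $N_K=N_K(V,\chi)$. For every $K\in\KK$ there is a ring homomorphism $N\to N_K$, since $w\geq0$ on $\Z$. If $[\chi]\in\Sigma^n(V;\Z)$, then Theorem \ref{nov} and Lemma \ref{base} give $d_K(V,\chi)>n$.

Conversely, suppose that $a=d_\Z(V,\chi)\leq n$ but $d_K(V,\chi)>n$ for all $K\in\KK$. By Lemma \ref{base}, the $N$-module $H_a(V;N)$ is finitely generated and non-zero, and $N_K\otimes_NH_a(V;N)=0$ for all $K$. Choose a simple quotient $W=N/\mm$ of it, and let $e\neq0$ be the image of $1$ in $W$. Then $N_K\mm=N_K$ for all $K\in\KK$.

Since $N_{\mathbb F_p}=N/pN$, we have $pW=W$ for every prime $p$. By Schur's lemma $p$ acts bijectively. So $W$ is a module over $\Q\otimes N$, the ring of Novikov series over $\Q$ with bounded denominators.

Fix a prime $p$. For $z=(j,c)\in\R^2$, let $N(z)\subseteq\Q\otimes N$ be the additive group of series whose non-zero terms $a_gg$ all satisfy $v_p(a_g)\geq j$ and $\chi(g)\geq c$. Then $N(z)N(z')\subseteq N(z+z')$. We claim that for every unit vector $u\in[0,\infty)^2$ there is a finite set $D\subseteq\R^2$ with
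\begin{equation}\label{push}
e\in\sum_{d\in D}N(d)e\qquad\text{and}\qquad u\cdot d>0\ \text{ for all }d\in D.
\end{equation}
For $u=(1,0)$ this follows from $e\in pNe$.

Otherwise $u$ is a positive multiple of $(\lambda,1)$ with $\lambda\geq0$. Take $K=(\Q_p,\lambda v_p)$ if $\lambda>0$, and $K=\Q$ if $\lambda=0$. Write $1=\sum b_im_i$ with $b_i\in N_K$ and $m_i\in\mm$. As $\Q V$ is dense in $N_K$, there are $b_i'\in\Q V$ such that $y=1-\sum b_i'm_i$ has $\nu(y)>0$. Then $y\in\Q\otimes N$ and $ye=e$.

Every term $a_gg$ of $y$ satisfies $\lambda v_p(a_g)+\chi(g)>0$. Moreover, $v_p(a_g)$ has a lower bound $j$, and all but finitely many terms satisfy $\chi(g)\geq1-\lambda j$. So we may let $D$ consist of $(j,1-\lambda j)$ and the points $(v_p(a_g),\chi(g))$ of the remaining terms. This proves the claim.

By compactness, finitely many sets $D$ suffice for all $u$. Hence there are $\varepsilon,\beta>0$ such that in \eqref{push} we can always arrange $u\cdot d\geq\varepsilon$ and $\|d\|\leq\beta$. Put $t=(\beta^2+1)/(2\varepsilon)$ and $\Theta=[t+1,\infty)^2$.

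Suppose that $z$ is at distance $\delta\geq t$ from $\Theta$. The nearest point of $\Theta$ is $z+\delta u$, for a unit vector $u\in[0,\infty)^2$. The corresponding set $D$ gives $N(z)e\subseteq\sum_{d\in D}N(z+d)e$, and
\[\operatorname{dist}(z+d,\Theta)^2\leq\|\delta u-d\|^2\leq\delta^2-2\delta\varepsilon+\beta^2\leq\delta^2-1.\]
Start from $e\in N(0,0)e$ and repeat this replacement. After finitely many rounds, $e$ lies in a sum of groups $N(z)e$ with $\operatorname{dist}(z,\Theta)<t$. Both coordinates of such a $z$ exceed $1$, so $e\in N(0,1)e$.

Clearing denominators, we obtain an integer $q_p$ prime to $p$ with $q_pe\in N_{\geq1}e$. Here $N_{\geq1}$ is the group of series in $N$ supported where $\chi\geq1$. As $p$ varies, the integers $q_p$ generate the unit ideal of $\Z$. So $e=ye$ for some $y\in N_{\geq1}$. But $1-y$ is a unit, and hence $e=0$, a contradiction.
\end{proof}

\section{Graph-wreath products}

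In this section $\Gamma=M\rtimes G$ is a graph-wreath product over a graph with vertex set $X$. For $Y\subseteq X$, let $M_Y$ be the subgroup generated by the $H_x$ with $x\in Y$. It is the graph product over the full subgraph on $Y$, it is a retract of $M$, and $M_Y\cap M_Z=M_{Y\cap Z}$. We write $G_{\{\sigma\}}$ for the setwise stabilizer of a clique $\sigma$.

We use the algebraic form of the polyhedral product resolution; compare \cite{BCK,KrMa}. Choose free $RH_x$-resolutions $F^x$ of $R$ with $F^x_0=RH_x$, the same one along each orbit, and put $\bar F^x=F^x/F^x_0$. For a clique $\sigma$, put $F^\sigma=\bigotimes_{x\in\sigma}F^x$ and $\bar F^\sigma=\bigotimes_{x\in\sigma}\bar F^x$.

For $\sigma\subseteq\sigma'$, inserting $1\in F_0^x$ embeds $RM\otimes_{RM_\sigma}F^\sigma$ in $RM\otimes_{RM_{\sigma'}}F^{\sigma'}$. Let $\CC=\CC(X)$ be the colimit over all cliques. As a graded module,
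\begin{equation}\label{res}
\CC=\bigoplus_{\sigma}RM\otimes_{RM_\sigma}\bar F^\sigma.
\end{equation}
The group $G$ permutes the factors with the usual signs, so $\CC$ is a complex of $R\Gamma$-modules that is free over $RM$.

The complex $\CC$ resolves $R$. To see this we may forget $G$ and assume that $X$ is finite. For a complete graph, use the K\"unneth formula. Otherwise take distinct non-adjacent vertices $x,y$, and put $X_1=X\smallsetminus\{x\}$, $X_2=X\smallsetminus\{y\}$ and $X_0=X_1\cap X_2$. Every clique lies in $X_1$ or in $X_2$. Inducing up to $M$, we get an exact sequence
\[0\to\operatorname{Ind}\CC(X_0)\to\operatorname{Ind}\CC(X_1)\oplus\operatorname{Ind}\CC(X_2)\to\CC(X)\to0.\]
By induction on $|X|$, the homology of $\CC(X)$ is that of the Bass--Serre tree of $M=M_{X_1}*_{M_{X_0}}M_{X_2}$.

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $\Gamma$ is of type $FP_n$ over $R$. Apply Proposition \ref{lamps} with $\chi=0$, the natural map $\rho:M\to\bigoplus H_x$, and non-trivial elements $h_x\in H_x$ chosen equivariantly. This gives the conditions on the action.

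Let $r(mg)$ be the $x$-coordinate of $\rho(m)$, so that $r$ is a set-theoretic retraction $\Gamma\to H_x$. If $\gamma^{-1}\gamma'=us$ with $u\in M$ and $s\in G$, then $r(\gamma)^{-1}r(\gamma')$ is a copy of a coordinate of $\rho(u)$. So $r$ maps each $C^S(\Gamma)$ into some $C^{S'}(H_x)$. By Lemma \ref{rips}, $H_x$ is of type $FP_n$ over $R$.

Conversely, choose the $F^x$ finitely generated in degrees $\leq n$. By \eqref{res}, $\CC_k$ is induced from a signed permutation module of $G$. Its basis consists of cliques $\sigma$ with $|\sigma|\leq k$, labelled by basis elements of the $\bar F^x$ of total degree $k$. For $k\leq n$ there are finitely many orbits, and each stabilizer contains the relevant $G_\sigma$ with finite index. So $\CC_k$ is of type $FP_{n-k}$, and $R$ is of type $FP_n$ over $R\Gamma$.
\end{proof}

Now fix a character $\chi$, and define $T$ as in the introduction. For a clique $\sigma$ put
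\[T_\sigma=\{x\in T\smallsetminus\sigma\mid x\text{ is adjacent to every vertex of }\sigma\}.\]
Let $B_\sigma$ be the augmented oriented chain complex over $K$ of the flag complex on $T_\sigma$. We grade it so that the cliques with $j$ vertices have degree $j$. It is a complex of $KG_{\{\sigma\}}$-modules.

\begin{theorem}\label{graph}
Let $\Gamma$ be a graph-wreath product of type $FP_n$ and let $\chi\neq0$. Then $[\chi]\notin\Sigma^n(\Gamma;\Z)$ if and only if there are $K\in\KK$ and a clique $\sigma$ such that
\[|\sigma\smallsetminus T|+\sum_{x\in\sigma\cap T}d_K(H_x,\chi)+d_K(G_\sigma,\chi;B_\sigma)\leq n.\]
If $\Gamma$ is of type $FP_n$ over a field $k$, the same condition with $K=k$, trivially valued, describes the complement of $\Sigma^n(\Gamma;k)$.
\end{theorem}

We first remove the vertices outside $T$. For a clique $\sigma\subseteq X\smallsetminus T$, put $\Gamma_\sigma=M_{T_\sigma}\rtimes G_\sigma$.

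\begin{prop}\label{dead}
Let $\Gamma$ be of type $FP_n$ over $R$ and let $\chi\neq0$. For each clique $\sigma\subseteq X\smallsetminus T$ with $|\sigma|\leq n$, the group $\Gamma_\sigma$ is of type $FP_{n-|\sigma|}$ over $R$. Moreover, $[\chi]\in\Sigma^n(\Gamma;R)$ if and only if $d_R(\Gamma_\sigma,\chi)>n-|\sigma|$ for all these cliques.
\end{prop}

\begin{proof}
Write $\Gamma=M'\rtimes G'$, where $G'=M_T\rtimes G$ and $M'$ is the normal closure of the $H_x$ with $x\notin T$. Then $\chi(M')=0$.

Let $X'=\bigsqcup_xG'/\Gamma_{\{x\}}$, where $x$ runs over representatives of the $G$-orbits in $X\smallsetminus T$. The map $gx\mapsto g\Gamma_{\{x\}}$ embeds $X\smallsetminus T$ in $X'$. The stabilizer in $G'$ of any $y\in X\smallsetminus T$ is $\Gamma_{\{y\}}$. Hence the pointwise stabilizer of a clique $\sigma\subseteq X\smallsetminus T$ is $\Gamma_\sigma$.

Consider the identity maps of $G'$ and of the $H_x$ with $x\notin T$. They respect the defining relations of $\Gamma$, so they define a homomorphism
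\[\Gamma\to\Big(\bigoplus_{y\in X'}H_y\Big)\rtimes G',\]
where $H_{\gamma x}$ is a copy of $H_x$. Let $\rho$ be its restriction to $M'$. Choose $1\neq h_x\in H_x$ for each orbit representative $x$, and put $h_{\gamma x}=\gamma h_x\gamma^{-1}$ for $\gamma\in G'$. This is well defined because $\Gamma_{\{x\}}$ centralizes $H_x$.

Proposition \ref{lamps} now applies to $M'\rtimes G'$. With the zero character it gives the first assertion. With $\chi$, and together with Theorem \ref{nov}, it shows that the inequalities are necessary.

Conversely, assume the inequalities and put $N=N_R(\Gamma,\chi)$. We must show that $N\Lo_{R\Gamma}\CC$ has no homology in degrees $\leq n$. Filter $\CC$ by the number of vertices outside $T$ in the cliques of \eqref{res}. Each quotient of the filtration is a direct sum, over orbits of cliques $\sigma\subseteq X\smallsetminus T$, of the complexes induced from $\bar F^\sigma\otimes_R\CC(T_\sigma)$ over the group
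\[P_\sigma=(M_\sigma\times M_{T_\sigma})\rtimes G_{\{\sigma\}}.\]
Since $\CC(T_\sigma)$ resolves $R$, it suffices to treat $N\Lo_{RP_\sigma}\bar F^\sigma$.

The complex $\bar F^\sigma$ is $R$-free and concentrated in degrees $\geq|\sigma|$. The normal subgroup $\Gamma_\sigma$ of $P_\sigma$ acts trivially on it. By Lemma \ref{sub}, $H_q(\Gamma_\sigma;N)=0$ for $q\leq n-|\sigma|$. The Lyndon--Hochschild--Serre spectral sequence then gives $H_q(P_\sigma;N\otimes_R\bar F_j^\sigma)=0$ for all $j$ and all $q\leq n-|\sigma|$. So there is no homology in total degree $\leq n$.
\end{proof}

When $T=X$, the Novikov homology splits as a direct sum over the orbits of cliques. Davis and Okun \cite{DO} found decompositions of a similar shape for the cohomology of graph products.

\begin{prop}\label{living}
If $T=X$ and $K$ is a valued field, then
\[d_K(\Gamma,\chi)=\min_\tau d_K(M_\tau\times G_\tau,\chi;B_\tau),\]
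where $\tau$ runs over all cliques and $M_\tau$ acts trivially on $B_\tau$.
\end{prop}

\begin{proof}
Take $R=K$ and $N=N_K(\Gamma,\chi)$. As $\CC$ is free over $KM$, we have $H_*(\Gamma;N)=H_*(G;N\otimes_{KM}\CC)$.

Put $A_x=N_K(H_x,\chi)$ and $C^x=A_x\otimes_{KH_x}F^x$. Since $\chi(H_x)\neq0$, we have $H_0(C^x)=0$. So there is $e_x\in C^x_1$ with $\partial e_x=1$, and we make the same choice along each orbit. Then
\[C^x=(A_xe_x\to A_x)\oplus D^x,\]
where $D^x_0=0$, $D^x_1=\ker\partial$ and $D^x_k=C^x_k$ for $k\geq2$. The first summand is contractible.

For a clique $\sigma$, the subrings $A_x\subseteq N$ with $x\in\sigma$ commute. So $N$ is a right module over $A^\sigma=\bigotimes_{x\in\sigma}A_x$. With $D^\tau=\bigotimes_{x\in\tau}D^x$, we obtain
\[N\otimes_{KM_\sigma}F^\sigma=N\otimes_{A^\sigma}\bigotimes_{x\in\sigma}C^x=\bigoplus_{\tau\subseteq\sigma}(N\otimes_{A^\tau}D^\tau)\otimes_K\bigotimes_{x\in\sigma\smallsetminus\tau}(Ke_x\to K).\]
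The last factor is the augmented chain complex of the simplex $\sigma\smallsetminus\tau$, graded as above. These decompositions are compatible with inclusions of cliques and with the action of $G$. Passing to the colimit gives
\[N\otimes_{KM}\CC=\bigoplus_\tau(N\otimes_{A^\tau}D^\tau)\otimes_KB_\tau,\]
and $G$ permutes the summands as it permutes the cliques.

The inclusion $N\otimes_{A^\tau}D^\tau\to N\otimes_{KM_\tau}F^\tau$ is a $G_{\{\tau\}}$-equivariant quasi-isomorphism. By Shapiro's lemma,
\[H_*(\Gamma;N)=\bigoplus_{\tau}H_*\big(N\Lo_{K[M_\tau\rtimes G_{\{\tau\}}]}B_\tau\big),\]
where $\tau$ now runs over representatives of the orbits. Since $M_\tau\times G_\tau$ has finite index in $M_\tau\rtimes G_{\{\tau\}}$, Lemma \ref{sub} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
Let $R$ be $\Z$ or $k$. By Proposition \ref{dead}, $[\chi]\notin\Sigma^n(\Gamma;R)$ if and only if $d_R(\Gamma_\alpha,\chi)\leq n-|\alpha|$ for some clique $\alpha\subseteq X\smallsetminus T$. For $R=\Z$, Theorem \ref{D} lets us replace $d_\Z$ by $d_K$ for some $K\in\KK$. (If $\chi(\Gamma_\alpha)=0$, all these depths are zero.)

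Apply Proposition \ref{living} to $\Gamma_\alpha$, which is a graph-wreath product over $T_\alpha$. The condition becomes
\[d_K(M_\tau\times G_\sigma,\chi;B_\sigma)\leq n-|\alpha|\]
for some clique $\sigma=\alpha\sqcup\tau$ with $\tau\subseteq T$. By Proposition \ref{kunneth}, this implies the inequality in the theorem.

Conversely, assume that inequality, and put $\tau=\sigma\cap T$. Then $d_K(H_x,\chi)\leq n$ for $x\in\tau$. Since these depths are at least $1$, we also have $d_K(G_\sigma,\chi;B_\sigma)\leq n-|\sigma|$.

By Theorem \ref{C}, each $H_x$ is of type $FP_n$ over $K$. By the same theorem, for $j\leq n-|\sigma|$ the degree $j$ term of $B_\sigma$ is a signed permutation module of $G_\sigma$ with finitely many orbits and with stabilizers of type $FP_{n-|\sigma|-j}$ over $K$. So $B_\sigma$ is of type $FP_{n-|\sigma|}$. Equality therefore holds in Proposition \ref{kunneth}, and the displayed condition follows.
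\end{proof}

\section{The $\Sigma$-invariants of wreath products}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{graph} to the complete graph on $X$, for which $T_\sigma=T\smallsetminus\sigma$. If $T\not\subseteq\sigma$, then the flag complex on $T_\sigma$ is a non-empty simplex. So $B_\sigma$ is acyclic and its depth is infinite. If $T\subseteq\sigma$, then $B_\sigma$ is $K$ in degree $0$, and we get the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In the situation of (1), $\chi$ factors through the retraction onto $G$. In the situation of (2), $H_x$ is a direct factor of $\Gamma$ and $\chi$ factors through the projection onto it. So all the conditions are necessary, by parts (1) and (2) of Theorem \ref{known}.

For the converse, Theorem \ref{known}(1) reduces us to proving that $[\chi]\in\Sigma^2(\Gamma)$. If $|T|\geq3$, this is Theorem \ref{known}(4).

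If $T=\emptyset$, then $\Gamma_\sigma=G_\sigma$ in Proposition \ref{dead}. Since $[\chi]\in\Sigma^2(\Gamma;\Z)$, that proposition gives $[\chi|_{G_x}]\in\Sigma^1(G_x)$ and $\chi(G_x\cap G_y)\neq0$ for all $x,y\in X$. Together with condition (1), these are the hypotheses of Theorem \ref{known}(4).

Finally, suppose that $1\leq|T|\leq2$ and take $x\in T$. The subgroup
\[H\wr_XG_x=H_x\times\Gamma',\qquad\Gamma'=H\wr_{X\smallsetminus\{x\}}G_x,\]
has finite index in $\Gamma$. By Lemma \ref{sub}, the restriction of $\chi$ lies in $\Sigma^2(H_x\times\Gamma';\Z)$. By Theorem \ref{known}(2), it suffices to show that it lies in $\Sigma^2(H_x\times\Gamma')$.

If $\chi(\Gamma')=0$, then $T=\{x\}$ and $\chi|_G=0$, so we conclude by condition (2) and Theorem \ref{known}(3). Otherwise both restrictions are non-zero, and Theorem \ref{D} gives $d_\Q(H_x,\chi)+d_\Q(\Gamma',\chi)\geq3$. One of the restrictions then lies in $\Sigma^1(-;\Q)=\Sigma^1(-)$, and Theorem \ref{known}(3) applies again.
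\end{proof}

\section{An example}\label{example}

We show that the trivially valued fields do not suffice in Theorem \ref{D}. Let $G=\langle t\rangle$ be the fundamental group of $S^1\vee S^2$. Attach a $3$-cell along $(t-2)[S^2]$, and choose a finite simplicial complex homotopy equivalent to the result. Let $L$ be the barycentric subdivision of its universal cover. This is a flag complex on which $G$ acts freely and cocompactly.

Let $\Gamma$ be the graph-wreath product over the $1$-skeleton of $L$ with $H_x=\Z$ for all $x$. It is of type $FP_\infty$ by Theorem \ref{C}. Let $\chi$ send $t$ and the generator of each $H_x$ to $1$.

Here $T=X$ and $d_K(H_x,\chi)=\infty$ for every $K$, so only $\sigma=\emptyset$ matters in Theorem \ref{graph}. The complex $B_\emptyset$ is quasi-isomorphic to
\[KG\xrightarrow{\ t-2\ }KG,\]
placed in degrees $4$ and $3$.

If $K$ is trivially valued, then $t-2$ is a unit of $N_K(G,\chi)$. Hence $[\chi]\in\Sigma^n(\Gamma;k)$ for every $n$ and every field $k$. For $K=(\Q_2,v_2)$, however, the substitution $t\mapsto2$ defines a ring homomorphism $N_K(G,\chi)\to K$ that kills $t-2$. So $d_K(G,\chi;B_\emptyset)=3$, and $[\chi]\notin\Sigma^3(\Gamma;\Z)$.

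\begin{thebibliography}{99}

\bibitem{AEM} P. Ardaiz Gal\'e, M. Escart\'in Ferrer, C. Mart\'inez P\'erez, \emph{Actions with a strong fundamental domain and Sigma invariants of groups}. arXiv:2606.26033.

\bibitem{BCK} L. Bartholdi, Y. de Cornulier, D. H. Kochloukova, \emph{Homological finiteness properties of wreath products}. Q. J. Math. 66 (2015), 437--457.

\bibitem{BG} R. Bieri, R. Geoghegan, \emph{Sigma invariants of direct products of groups}. Groups Geom. Dyn. 4 (2010), 251--261.

\bibitem{BGK} R. Bieri, R. Geoghegan, D. H. Kochloukova, \emph{The sigma invariants of Thompson's group $F$}. Groups Geom. Dyn. 4 (2010), 263--273.

\bibitem{BGr} R. Bieri, J. R. J. Groves, \emph{The geometry of the set of characters induced by valuations}. J. Reine Angew. Math. 347 (1984), 168--195.

\bibitem{BNS} R. Bieri, W. D. Neumann, R. Strebel, \emph{A geometric invariant of discrete groups}. Invent. Math. 90 (1987), 451--477.

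\bibitem{BR} R. Bieri, B. Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}. Comment. Math. Helv. 63 (1988), 464--497.

\bibitem{BS} R. Bieri, R. Strebel, \emph{Valuations and finitely presented metabelian groups}. Proc. London Math. Soc. (3) 41 (1980), 439--464.

\bibitem{Brown} K. S. Brown, \emph{Finiteness properties of groups}. J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem{BHQ} K.-U. Bux, E. Hartmann, J. P. Quintanilha, \emph{Geometric invariants of locally compact groups: the homological perspective}. Preprint (2024).

\bibitem{Davis} M. W. Davis, \emph{The homology of a space on which a reflection group acts}. Duke Math. J. 55 (1987), 97--104.

\bibitem{DO} M. W. Davis, B. Okun, \emph{Cohomology computations for Artin groups, Bestvina--Brady groups, and graph products}. Groups Geom. Dyn. 6 (2012), 485--531.

\bibitem{Esc} M. Escart\'in-Ferrer, \emph{$\ell^2$-Betti numbers and $\Sigma$-invariants of graph products of cyclic groups and their automorphisms}. arXiv:2610.09704.

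\bibitem{Fisher} S. P. Fisher, \emph{Improved algebraic fibrings}. Compos. Math. 160 (2024); arXiv:2112.00397.

\bibitem{FKLZ} F. Fournier-Facio, P. H. Kropholler, R. A. Lyman, M. C. B. Zaremsky, \emph{Finiteness properties of stabilisers of oligomorphic actions}. arXiv:2506.02319.

\bibitem{Gehrke} R. Gehrke, \emph{The higher geometric invariants for groups with sufficient commutativity}. Comm. Algebra 26 (1998), 1097--1115.

\bibitem{Ing} A. W. Ingleton, \emph{The Hahn--Banach theorem for non-Archimedean valued fields}. Proc. Cambridge Philos. Soc. 48 (1952), 41--45.

\bibitem{KoMe} D. H. Kochloukova, L. Mendon\c{c}a, \emph{On the Bieri-Neumann-Strebel-Renz $\Sigma$-invariants of the Bestvina-Brady groups}. arXiv:2010.03689.

\bibitem{KrMa} P. H. Kropholler, A. Martino, \emph{Graph-wreath products and finiteness conditions}. J. Pure Appl. Algebra 220 (2016), 422--434.

\bibitem{MMV} J. Meier, H. Meinert, L. VanWyk, \emph{Higher generation subgroup sets and the $\Sigma$-invariants of graph groups}. Comment. Math. Helv. 73 (1998), 22--44.

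\bibitem{Mei95} H. Meinert, \emph{The Bieri-Neumann-Strebel invariant for graph products of groups}. J. Pure Appl. Algebra 103 (1995), 205--210.

\bibitem{Mei97} H. Meinert, \emph{Actions on 2-complexes and the homotopical invariant $\Sigma^2$ of a group}. J. Pure Appl. Algebra 119 (1997), 297--317.

\bibitem{Men} L. A. de Mendon\c{c}a, \emph{On the $\Sigma$-invariants of wreath products}. Pacific J. Math. 298 (2019); arXiv:1709.06303.

\bibitem{Renz} B. Renz, \emph{Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen}. Dissertation, Frankfurt a.M. (1988).

\bibitem{Schutz} D. Sch\"utz, \emph{On the direct product conjecture for sigma invariants}. Bull. Lond. Math. Soc. 40 (2008), 675--684.

\bibitem{Suciu} A. I. Suciu, \emph{Sigma-invariants and tropical varieties}. Math. Ann. 380 (2021); arXiv:2010.07499.

\end{thebibliography}
\end{document}
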